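\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\numberwithin{equation}{section}

\begin{document}
\title{Free boundary problem and hydrodynamic limit for branching
particle systems with selection by a general fitness function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ branching Brownian particles in $\R^d$, the least fit of
which is removed at each branching. For a wide class of fitness functions,
with no symmetry or concavity assumed, we prove that the empirical measure
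converges as $N\to\infty$, and that the limit is the unique solution of a
free boundary problem. The result extends to Feller motions and to
inhomogeneous nonlocal branching. Instead of the stochastic ordering used
in earlier work, we use a precise version of the free boundary, for which
the minimality condition can be read along paths. For Brownian particles
we also show that the free boundary is continuous, and we obtain classical
solutions.
\end{abstract}

\section{Introduction}

Let $F:\R^d\to\R$ be a continuous function, called the fitness, and let
$u_0$ be a probability measure on $\R^d$. Consider $N$ particles which move
as independent Brownian motions. Each of them splits into two at rate one,
and at every splitting the particle with the smallest value of $F$ is
removed. If the initial empirical measures tend to $u_0$, one expects the
limit as $N\to\infty$ to be described by the following problem: find a
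density $u\ge0$ and a level $\ell:(0,\infty)\to\R$ such that
\begin{equation}\label{fbp}
\left\{\begin{array}{ll}
\frac{\partial u}{\partial t}=\frac12\Delta u+u
 &\mbox{on }\{(t,x):F(x)>\ell(t)\},\smallskip\\
u=0&\mbox{on }\{(t,x):F(x)\le\ell(t)\},\smallskip\\
\int_{\R^d}u(t,x)\,dx=1&\mbox{for }t>0,\smallskip\\
u(t,x)\,dx\to u_0&\mbox{weakly as }t\downarrow0.
\end{array}\right.
\end{equation}
We prove this convergence and the well-posedness of (\ref{fbp}) for general
$F$.

Models of this kind go back to Brunet and Derrida \cite{BD}. Their limits
are well understood when the selection is essentially one-dimensional.
Durrett and Remenik \cite{DR} treated motionless particles on the line with
nonlocal branching. For Brownian particles and $F(x)=x$, the hydrodynamic
limit is due to De Masi, Ferrari, Presutti and Soprano-Loto \cite{DFPS},
and (\ref{fbp}) was solved in \cite{BBP}. Other motions on the line are
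studied in \cite{A1,BF}. Berestycki, Brunet, Nolen and Penington
\cite{BBNP1,BBNP2} settled the case $F(x)=-|x|$ in $\R^d$, known as
Brownian bees. For moving particles these works rely on the fact that the
fitness of one particle is itself a Markov process which preserves
stochastic order. This allows one to trap the system between simpler ones.
For a general $F$, for instance for minus an anisotropic norm, the fitness
of a Brownian particle is not Markov, and this comparison is not available.
Multidimensional systems driven by a fitness function were proposed by
N.~Berestycki and Zhao \cite{BZ}, and Atar \cite{A2} found the limit for
general $F$ when the particles do not move. For Brownian particles and
general $F$, both the convergence and the uniqueness for (\ref{fbp}) have,
to our knowledge, remained open.

The first difficulty is that nothing is known in advance about the
regularity of $\ell$. As in the one-dimensional paper \cite{A1}, we
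therefore pass to a complementary system. Its unknowns are probability
measures $u_t$ and a positive measure $\beta$ on space-time, which records
the removed particles. They satisfy
\begin{equation}\label{cs}
\frac{\partial u}{\partial t}=\frac12\Delta u+u-\beta,\qquad
\int u_t(\{y:F(y)<F(x)\})\,\beta(dt,dx)=0.
\end{equation}
The second equality is a minimality condition: mass is removed only where
no mass of lower fitness is left.

The second difficulty is to use this condition. To compare two solutions,
we have to evaluate one of them on the set which carries the measure
$\beta$ of the other, and this set has Lebesgue measure zero. The same
difficulty arises in parabolic obstacle problems with irregular barriers.
There Klimsiak \cite{K}, extending the work of Pierre \cite{P}, overcame it
by defining precise versions of functions through their behaviour along the
paths of the underlying Markov process. For such versions the minimality
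condition becomes a pathwise one, and uniqueness follows from the
Tanaka--Meyer formula. We too use a pathwise form of the minimality
condition in (\ref{cs}), where the
barrier is one of the unknowns. By a theorem of Rost, every solution is the
law of a process removed at a randomized stopping time. The precise version
$\hat\ell$ of the free boundary is the highest level respected by the
surviving paths at all times. We show that the removal takes place exactly
when the fitness of the path first reaches $\hat\ell$.

For two solutions we then estimate the positive and the negative part of
their difference along paths. By minimality, the first can grow only when
$\hat\ell_1<\hat\ell_2$, and the second only when $\hat\ell_2<\hat\ell_1$.
The mass constraint forces them to have the same expectation, so neither
grows. This gives the total variation estimate
\begin{equation}\label{lip}
\|u^1_t-u^2_t\|\le e^t\|u^1_0-u^2_0\|.
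\end{equation}
Dividing the argument according to which barrier is higher is in the spirit
of Loynes' proof \cite{L} of the uniqueness of Root's barrier.

Our main results are Theorems \ref{uniq} and \ref{hdl}. They say that
(\ref{cs}) has exactly one solution, that (\ref{lip}) holds, and that the
empirical measures converge to this solution locally uniformly in time. We
prove them for a general Feller motion and for branching which may be
nonlocal and may depend on the position. The only structural assumption is
that the fitness of a path cannot touch a deterministic barrier without
crossing it. In Proposition \ref{graze} we verify this for L\'evy processes
and for possibly degenerate diffusions with transition densities. For
Brownian motion in dimension $d\ge2$, every $C^1$ fitness with at most
countably many critical points is admissible, and so every Morse function
is. Some assumption on $F$ is necessary (Remark \ref{ex}).

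In the last section we return to (\ref{fbp}). For admissible Lipschitz $F$
we prove that $\hat\ell$ is continuous and is the limit of the lowest
fitness in the population. If, in addition, $F$ has no critical points
below its supremum, then (\ref{fbp}) has a unique classical solution.

We show that the empirical measure fluctuates around its mean by
$O(N^{-1/2})$. We do not obtain a rate for the convergence of the mean;
rates are known in the ordered cases \cite{BBNP2,BF}. Nor do we study the
behaviour as $t\to\infty$.

\section{Preliminaries}

From now on $E$ is a locally compact separable metric space and
$F:E\to\R$ is continuous. We write $\langle\mu,f\rangle=\int f\,d\mu$, and
$\|\mu\|$ stands for the total variation norm.

A single particle moves as a c\`adl\`ag conservative Feller process $\xi$
with generator $(L,D(L))$ on $C_0(E)$. A particle located at $x$ produces
children in $dy$ at rate $\kappa(x,dy)$. We assume that the operator
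$\kappa f=\int f(y)\,\kappa(\cdot,dy)$ maps each of the spaces $C_0(E)$ and
$C_b(E)$ into itself, and we fix $c>0$ such that $\kappa(x,E)\le c$ for all
$x$. The model of the Introduction corresponds to $L=\frac12\Delta$,
$\kappa(x,\cdot)=\delta_x$ and $c=1$.

Let $X$ be the following process with life time $\zeta$. It moves as $\xi$
between the rings of an independent Poisson clock of rate $c$. At a ring it
passes from $x$ to $dy$ with probability $\kappa(x,dy)/c$, and it dies with
the remaining probability. Then $X$ is a Feller process with generator
$L+\kappa-c$ on $D(L)$. We denote its semigroup by $(P_t)$, and its law for
a finite initial measure $\mu$ by $\PP_\mu$. Expanding $P_t$ according to
the number of rings shows that $P_tC_b(E)\subset C_b(E)$. An event
$\{X_t\in A\}$ always includes the condition $t<\zeta$. In the model of the
Introduction, $X$ is a Brownian motion and $\zeta=\infty$.

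Let $0<T<\infty$, let $u_0$ be a finite positive measure on $E$, and let
$m:[0,T)\to[0,\infty)$ be locally bounded.

\begin{definition}
Let $(u_t)_{t\in[0,T)}$ be a measurable family of positive measures on $E$
starting from $u_0$. Let $\beta$ be a positive measure on $(0,T)\times E$
which is finite on $(0,t]\times E$ for $t<T$. The pair $(u,\beta)$ is a
solution of the selection problem SP$(u_0,m)$ if
\begin{enumerate}[(a)]
\item for all $t\in[0,T)$ and $f\in D(L)$,
\begin{equation}\label{weak}
\langle u_t,f\rangle=\langle u_0,f\rangle
+\int_0^t\langle u_s,Lf+\kappa f\rangle\,ds
-\int_{(0,t]\times E}f(x)\,\beta(ds,dx),
\end{equation}
\item $u_t(E)=m(t)$ for all $t\in[0,T)$,
\item $\int u_t(\{y:F(y)<F(x)\})\,\beta(dt,dx)=0$.
\end{enumerate}
A solution on $[0,\infty)$ is a pair which is a solution for every $T$.
\end{definition}

We allow $\beta$ to charge sets of the form $\{t\}\times E$. In that case
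$u_t$ is the state just after the removal.

\begin{lemma}\label{mildlem}
If $t\mapsto u_t(E)$ is locally bounded and {\rm(a)} holds, then for $t<T$,
\begin{equation}\label{mild}
e^{-ct}u_t=u_0P_t-\int_{(0,t]\times E}e^{-cs}P_{t-s}(x,\cdot)\,\beta(ds,dx).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{weak}), $s\mapsto\langle u_s,f\rangle$ is right-continuous for
$f\in D(L)$, and hence for $f\in C_0(E)$. Fix $f\in D(L)$ and put
$g_s=e^{-cs}P_{t-s}f$. The map $s\mapsto g_s$ is continuous in the graph
norm of $L$, and its derivative in $C_0(E)$ is $-(L+\kappa)g_s$. For
consecutive points $s<s'$ of a partition of $[0,t]$ write
\[
\langle u_{s'},g_{s'}\rangle-\langle u_s,g_s\rangle
=\langle u_{s'},g_{s'}-g_s\rangle+\langle u_{s'}-u_s,g_s\rangle,
\]
and apply (\ref{weak}) to the last term. When we sum and let the mesh tend
to zero, the two Lebesgue integrals cancel. What remains is (\ref{mild})
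tested with $f$.
\end{proof}

A randomized stopping time is a stopping time of the filtration enlarged at
time zero by an independent uniform random variable. The strong Markov
property holds at such times. We will use the following theorem of Rost
\cite{R}; see also \cite{F}.

\begin{theorem}\label{rost}
Let $\mathbf X$ be a transient Borel right process with potential kernel
$U$. Let $\mu$ be a finite measure such that $\mu U$ is $\sigma$-finite,
and let $\nu$ be a measure such that $\nu U\le\mu U$. Then there is a
randomized stopping time $\tau$ such that
$\nu(A)=\PP_\mu(\mathbf X_\tau\in A)$ for all Borel subsets $A$ of the
state space, the cemetery being excluded.
\end{theorem}

\section{Precise version of the free boundary}

\subsection{The minimality condition along paths}

In the model of the Introduction, neither $u_t\,dt$ nor $\beta$ sees the
value of $\ell$ at a given time. The paths do see it, since raising $\ell$
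at one instant may remove a positive mass. We therefore have to choose the
level at every time.

\begin{definition}
The precise version of the free boundary of a solution $(u,\beta)$ is the
function
\[
\hat\ell(t)=\sup\{a\in\R:u_t(F<a)=0\}\in[-\infty,\infty],\qquad t\in[0,T).
\]
\end{definition}

We have $\hat\ell(t)<a$ if and only if $u_t(F<a)>0$. Hence $\hat\ell$ is
Borel, and (c) is equivalent to
\begin{equation}\label{min}
F(x)\le\hat\ell(t)\quad\mbox{for $\beta$-a.e. }(t,x).
\end{equation}

\begin{lemma}\label{sep}
Let $I$ be an interval and let $\ell:I\to[-\infty,\infty]$. There is a
countable set $J\subset I$ such that for each $t\in I$ one can find
$t_n\in J$ with $t_n\ge t$, $t_n\to t$ and $\ell(t_n)\to\ell(t)$.
\end{lemma}
\begin{proof}
Let $V$ run through a countable base of $[-\infty,\infty]$. For each $V$ we
put into $J$ a countable dense subset of $\ell^{-1}(V)$, and also the
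countably many points of $\ell^{-1}(V)$ which are isolated from the right
in this set.
\end{proof}

\begin{proposition}\label{lift}
Let $(u,\beta)$ be a solution of {\rm SP}$(u_0,m)$. There is a randomized
stopping time $\tau$ of $X$ such that, for $t<T$,
\begin{equation}\label{rep}
u_t(dx)=e^{ct}\,\PP_{u_0}(X_t\in dx,\ t<\tau),\qquad
\beta(dt,dx)=e^{ct}\,\PP_{u_0}(\tau\in dt,\ X_\tau\in dx).
\end{equation}
Moreover, $\PP_{u_0}$-a.s. we have $\tau>0$ and
\begin{align}
F(X_t)&\ge\hat\ell(t)\quad\mbox{for all }t<\tau\wedge\zeta\wedge T,
\label{above}\\
F(X_\tau)&\le\hat\ell(\tau)\quad\mbox{if }\tau<\zeta\wedge T.\label{below}
\end{align}
\end{proposition}
\begin{proof}
Consider the space-time process of $X$ on $[0,T)\times E$, killed when its
first coordinate reaches $T$. Its potential kernel satisfies $U1\le T$. Put
$\mu=\delta_0\otimes u_0$ and $\nu=e^{-ct}\beta$. By (\ref{mild}),
\[
\mu U-\nu U=e^{-ct}u_t(dx)\,dt\ge0.
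\]
Theorem \ref{rost} provides $\tau$ satisfying the second equality in
(\ref{rep}). Since $\nu$ does not charge $\{0\}\times E$, we have $\tau>0$
a.s. By the strong Markov property,
\[
\PP_{u_0}(X_t\in\cdot\,,\ \tau\le t)
=\int_{(0,t]\times E}P_{t-s}(x,\cdot)\,\nu(ds,dx).
\]
Together with (\ref{mild}) this gives the first equality in (\ref{rep}) for
every $t<T$. Inequality (\ref{below}) is now a restatement of (\ref{min}).

For each fixed $t$ we have $u_t(F<\hat\ell(t))=0$, so
$F(X_t)\ge\hat\ell(t)$ a.s. on $\{t<\tau\wedge\zeta\}$. Outside one null
set this holds for all $t$ in the set $J$ given by Lemma \ref{sep} for
$\hat\ell$. As $F(X)$ is right-continuous on $[0,\zeta)$, we obtain
(\ref{above}).
\end{proof}

By (\ref{rep}), $\hat\ell$ is the largest function with property
(\ref{above}).

Let $\ell:(0,\infty)\to[-\infty,\infty]$ be a Borel function. We call
$t\in(0,\zeta)$ a \emph{grazing time} for $\ell$ if $F(X_t)=\ell(t)$ and
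$F(X_s)\ge\ell(s)$ for all $s$ in a neighbourhood of $t$. Our basic
hypothesis is the following.
\begin{enumerate}
\item[(G)] For every initial law of $X$ and every Borel function $\ell$,
almost surely there is no grazing time for $\ell$.
\end{enumerate}

\begin{theorem}\label{hit}
Assume {\rm(G)}. Let $(u,\beta)$ be a solution of {\rm SP}$(u_0,m)$, and put
\[
\sigma=\inf\{t\in(0,\zeta\wedge T):F(X_t)\le\hat\ell(t)\},
\qquad\inf\emptyset=\infty.
\]
Then $\PP_{u_0}$-a.s. we have $\sigma>0$, and
$F(X_\sigma)\le\hat\ell(\sigma)$ if $\sigma<\infty$. Moreover,
{\rm(\ref{rep})} holds with $\sigma$ in place of $\tau$.
\end{theorem}
\begin{proof}
Extend $\hat\ell$ by zero to $[T,\infty)$. By (\ref{above}), any
$t\in(0,\tau\wedge\zeta\wedge T)$ with $F(X_t)=\hat\ell(t)$ is a grazing
time. Hence a.s. $F(X_t)>\hat\ell(t)$ on this whole interval. In view of
(\ref{below}), $\sigma=\tau$ if $\tau<\zeta\wedge T$, and $\sigma=\infty$
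otherwise.
\end{proof}

\subsection{Sufficient conditions for the absence of grazing}

In this subsection $E=\R^d$. We call a point $x$ \emph{transversal} if
there are an open ball $O\ni x$ and a nonempty open convex cone $C$, with
$0\notin C$, such that
\begin{equation}\label{cone}
F(y')>F(y)\quad\mbox{whenever }y,y'\in O\mbox{ and }y'-y\in C.
\end{equation}
After shrinking $O$ and $C$, we may take the pair $(O,C)$ from a fixed
countable family. A Borel set is polar if, for every starting point, $\xi$
a.s. does not visit it at positive times. Consider the following
conditions.
\begin{enumerate}[(H1)]
\item $\xi$ is either a L\'evy process, or the solution of an It\^o
equation driven by a Brownian motion whose coefficients are of class $C^2$
with bounded first and second derivatives. For every starting point and
every $t>0$, the law of $\xi_t$ is absolutely continuous.
\item If $A$ is a Lebesgue null Borel set, then $\kappa(x,A)=0$ for a.e. $x$.
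\item There is a Lebesgue null polar set $\Sigma$ such that every point
outside $\Sigma$ is transversal or is a strict local maximum of $F$.
\end{enumerate}

\begin{remark}
Condition (H2) holds for $\kappa(x,\cdot)=r(x)\delta_x$, for kernels with a
density, and for convolution kernels. A point near which $F$ is $C^1$ with
nonzero gradient is transversal. So is every point at which a concave $F$
is below its supremum. Thus (H3) holds for every concave $F$ with at most
one maximizer. For Brownian motion in dimension $d\ge2$, it holds for
$F(x)=|x|$ and for every $F\in C^1$ with at most countably many critical
points.
\end{remark}

\begin{proposition}\label{graze}
Conditions {\rm(H1)--(H3)} imply {\rm(G)}.
\end{proposition}
\begin{proof}
Fix $\ell$ and an initial law. By conditioning on the last ring before $t$
we see that the law of $X_t$ on $\{t<\zeta\}$ is absolutely continuous for
$t>0$. If (\ref{cone}) holds and $e\in C$, then a level set of $F$ meets
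each line parallel to $e$ at most once within $O$. There are only countably
many strict local maxima. Hence all level sets of $F$ are Lebesgue null.

\emph{Step 1. Jumps and rings.} Put $A_t=\{F=\ell(t)\}$. Let $\Pi$ be the
L\'evy measure of $\xi$, with $\Pi=0$ in the diffusion case. By the
compensation formula, the expected number of jump times and ring times $t$
such that $X_t\in A_t$ is
\[
\int_0^\infty\EE\big[\Pi(A_t-X_t)+\kappa(X_t,A_t);\ t<\zeta\big]\,dt.
\]
By Fubini's theorem and (H2), $\Pi(A_t-x)+\kappa(x,A_t)=0$ for a.e. $x$, so
this integral vanishes. Thus a.s. every grazing time $t$ is a continuity
time of $X$ and is not a ring. By the strong Markov property at the rings,
$X_t\notin\Sigma$ at such times. By (H3), two cases remain.

\emph{Step 2. Strict local maxima.} Let $O$ be a ball around $x_0$ with
$F<F(x_0)$ on $O\setminus\{x_0\}$. Suppose that $X_t=x_0$ at a grazing
time. Then there are rationals $0<a<b$ such that $\ell$ takes the value
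$F(x_0)$ somewhere in $[a,b]$, and
\begin{equation}\label{ev}
X_s\in O,\quad F(X_s)\ge\ell(s)\qquad\mbox{for all }s\in[a,b].
\end{equation}
For such $a,b$ choose a deterministic $t_0\in[a,b]$ with
$\ell(t_0)=F(x_0)$. On the event (\ref{ev}) we have $X_{t_0}=x_0$, so this
event has probability zero.

\emph{Step 3. Transversal points.} We adapt the translation argument
commonly used to show that the maximum of a Gaussian process has no atoms.
Let $\phi_{a,s}$, $a\le s$, be the stochastic flow of $\xi$. In the L\'evy
case $\phi_{a,s}(y)=y+\xi_s-\xi_a$. In the diffusion case $\phi_{a,s}(y)$
and its Jacobian matrix $D\phi_{a,s}(y)$ have versions which are jointly
continuous in $(a,s,y)$; see \cite[Chapter II]{Ku}. We construct $X$ from
one such flow. Then $X_s=\phi_{a,s}(X_a)$ if $a<\zeta$ and there is no ring
in $(a,s]$, and $\phi_{a,\cdot}$ is independent of $X_a$.

Fix $(O,C)$ as in (\ref{cone}), a vector $e\in C$ and rationals $0<a<b$.
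Let $G$ be the random open set of those $y$ for which the sets
$\{\phi_{a,s}(y):s\in[a,b]\}$ and $\{D\phi_{a,s}(y)e:s\in[a,b]\}$ are
relatively compact in $O$ and in $C$, respectively. Put
\[
g(y)=\inf_{s\in[a,b]}\big(F(\phi_{a,s}(y))-\ell(s)\big).
\]
By Lemma \ref{sep} the infimum may be taken over a fixed countable set, so
$g$ is jointly measurable in $y$ and the flow.

Suppose that the segment from $y$ to $y'=y+\theta e$, $\theta>0$, lies in
$G$. Since $C$ is a convex cone, the pairs
$(\phi_{a,s}(y),\phi_{a,s}(y'))$, $s\in[a,b]$, stay in a compact subset of
$\{(z,z')\in O\times O:z'-z\in C\}$. On that subset $F(z')-F(z)$ has a
positive minimum. Hence $g(y)$ and $g(y')$ cannot both vanish. It follows
that $G\cap\{g=0\}$ meets each line parallel to $e$ in a countable set, and
so it is Lebesgue null. By independence and absolute continuity,
\[
\PP\big(X_a\in G,\ g(X_a)=0\big)=0.
\]

Now let $t$ be a grazing time at which $X$ is continuous, the clock does
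not ring, and $X_t$ is transversal with data $(O,C)$. Since $D\phi_{t,t}$
is the identity, we have $X_a\in G$ and $g(X_a)=0$ for all rationals
$a<t<b$ close enough to $t$. Such a time therefore exists only on a
countable union of null events.
\end{proof}

\section{Uniqueness and stability}

\begin{theorem}\label{uniq}
Assume {\rm(G)}. Let $(u^i,\beta^i)$ be a solution of
{\rm SP}$(u^i_0,m_i)$, $i=1,2$, and put $w(t)=e^{-ct}(m_1(t)-m_2(t))$. Then
$w$ is right-continuous and of finite variation, and
\begin{equation}\label{stab}
e^{-ct}\|u^1_t-u^2_t\|\le\|u^1_0-u^2_0\|+\int_{(0,t]}|dw|,\qquad t<T.
\end{equation}
In particular, {\rm SP}$(u_0,m)$ has at most one solution.
\end{theorem}
\begin{proof}
Let $\hat\ell_i$ and $\sigma_i$ be associated with the two solutions as in
Theorem \ref{hit}. We first realize both solutions on the same paths. Put
$\mu=u_0^1+u_0^2$ and $\rho_i=du^i_0/d\mu$. Let $\PP$ be the product of
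$\PP_\mu$ and the law of a uniform variable $\vartheta$ on $(0,1)$. Set
$\tau_i=\sigma_i$ if $\vartheta<\rho_i(X_0)$, and $\tau_i=0$ otherwise.
Under the restriction of $\PP$ to $\{\vartheta<\rho_i(X_0)\}$, the process
$X$ has law $\PP_{u^i_0}$. Writing
$Y^i_t=\mathbf 1_{\{t<\tau_i\wedge\zeta\}}$, we obtain from Theorem
\ref{hit} that
\[
e^{-ct}\langle u^i_t,f\rangle=\EE[f(X_t)Y^i_t]
\]
for bounded Borel $f$. Define
\[
a(t)=\EE(Y^1_t-Y^2_t)^+,\qquad b(t)=\EE(Y^2_t-Y^1_t)^+.
\]
Then
\begin{equation}\label{ab}
a-b=w,\qquad a(0)+b(0)=\|u^1_0-u^2_0\|,\qquad
e^{-ct}\|u^1_t-u^2_t\|\le a(t)+b(t).
\end{equation}

The process $(Y^1-Y^2)^+$ is the indicator of the interval
$[\tau_2,\tau_1\wedge\zeta)$. Hence $a$ is right-continuous and of finite
variation, and, as measures on $(0,T)$,
\begin{equation}\label{tanaka}
da(t)\le\PP(\tau_2\in dt,\ \tau_2<\tau_1\wedge\zeta).
\end{equation}
This elementary inequality takes the place of the Tanaka--Meyer formula in
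\cite{K}. On the event $\{0<\tau_2<\tau_1\wedge\zeta\wedge T\}$ we have
$\tau_i=\sigma_i$ for $i=1,2$. Therefore, by Theorem \ref{hit},
\[
\hat\ell_1(\tau_2)<F(X_{\tau_2})\le\hat\ell_2(\tau_2)
\]
a.s. on this event. So the right-hand side of (\ref{tanaka}) is carried by
the Borel set $S=\{t:\hat\ell_1(t)<\hat\ell_2(t)\}$, and $da\le0$ on
$(0,T)\setminus S$. Interchanging the two solutions, we get $db\le0$ on
$S$. Since
\[
d(a+b)=2\,da-dw=2\,db+dw,
\]
it follows that $d(a+b)\le|dw|$ on the whole of $(0,T)$. Together with
(\ref{ab}) this proves (\ref{stab}). If the data coincide, then $u^1=u^2$,
and $\beta^1=\beta^2$ by (\ref{weak}).
\end{proof}

\begin{remark}
The inverse first-passage problem asks for a barrier whose hitting time has
a prescribed law. For Brownian motion it is solved in \cite{An,CCCS,EJ};
see also \cite{BEES}, and \cite{KS} for other processes on the line. The
above proof contains a uniqueness statement which needs no Markov or order
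property. Let $Z$ be a measurable real process and let $\ell_1,\ell_2$ be
Borel functions. Suppose that $\sigma_i=\inf\{t>0:Z_t\le\ell_i(t)\}$ is
a.s. positive, and attained when finite. If $\sigma_1$ and $\sigma_2$ have
the same law, then $\sigma_1=\sigma_2$ a.s.
\end{remark}

\begin{remark}\label{ex}
Uniqueness may fail without (G), even if all level sets of $F$ are null.
Take the model of the Introduction with $d=2$ and $F(x)=|x_1|$. Let $p_t$
be the centred Gaussian density on $\R$ with variance $t$, and let
$u_0=p_1(x_1)p_1(x_2)\,dx$. For any probability density $g\le2p_1$ put
$\beta=dt\,\delta_0(dx_1)\,g(x_2)\,dx_2$, and define $u$ by (\ref{mild}).
Since $p_r\le(r'/r)^{1/2}p_{r'}$ for $r\le r'$, the integral in
(\ref{mild}) is at most $4(1+t)\sqrt t\,u_0P_t$. Hence $u_t\ge0$ for
$t<T=1/25$. Conditions (a) and (b) hold with $m=1$, and (c) holds because
$\beta$ is carried by the set where $F$ is minimal.
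\end{remark}

\section{Existence and the hydrodynamic limit}

The $N$-particle system is defined as follows. The particles move as
independent copies of $\xi$, and each carries a Poisson clock of rate $c$.
When the clock of a particle at $x$ rings, a child is placed in $dy$ with
probability $\kappa(x,dy)/c$, and nothing happens with the remaining
probability. After each birth, one of the $N+1$ particles with the least
fitness is removed at once. Ties are broken by any non-anticipating rule.

Let $u^N_t$ be the right-continuous empirical probability measure of the
system. Let $\beta^N$ be the measure which gives mass $1/N$ to the time and
place of each removal.

\begin{theorem}\label{hdl}
Assume {\rm(G)}, and let $u_0$ be a probability measure on $E$. Then
{\rm SP}$(u_0,1)$ has exactly one solution $(u,\beta)$ on $[0,\infty)$, and
$t\mapsto u_t$ is weakly continuous. If $u^N_0\to u_0$ weakly in
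probability, then for all $T>0$ and $f\in C_b(E)$,
\[
\sup_{t\le T}|\langle u^N_t,f\rangle-\langle u_t,f\rangle|\to0
\quad\mbox{in probability.}
\]
Moreover, $\beta^N\to\beta$ vaguely on $(0,\infty)\times E$ in probability.
\end{theorem}
\begin{proof}
Independent samples from $u_0$ satisfy the assumption on $u^N_0$, so
existence will be a by-product of the proof of convergence. Fix $T$.

\emph{Step 1. The approximate equation.} The rings of all living particles
form a Poisson process of rate $cN$. Let $\Lambda^N$ be this process
divided by $N$. Then $\Lambda^N_t\to ct$ uniformly on $[0,T]$ in
probability, and
\begin{equation}\label{rate}
\beta^N((s,t]\times E)\le\Lambda^N_t-\Lambda^N_s.
\end{equation}
For $f\in D(L)$ define $M^N$ by
\begin{equation}\label{mart}
\langle u^N_t,f\rangle=\langle u^N_0,f\rangle
+\int_0^t\langle u^N_s,Lf+\kappa f\rangle\,ds
-\int_{(0,t]\times E}f\,d\beta^N+M^N_t.
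\end{equation}
The process $NM^N$ is a sum of martingales of two kinds. Each particle
contributes its Dynkin martingale, run from its birth to its removal. On
$[0,T]$ this martingale is bounded by $K=2\|f\|_\infty+T\|Lf\|_\infty$. The
remaining term is the compensated sum of the values of $f$ at the
birthplaces. Its second moment at time $T$ is at most $cNT\|f\|_\infty^2$.

These martingales are mutually orthogonal, because the particles move
independently between rings and their motions a.s. do not jump at rings.
The expected number of particles which appear in $[0,T]$ is at most
$N(1+cT)$. By Doob's inequality,
\begin{equation}\label{small}
\EE\sup_{t\le T}|M^N_t|^2\le\frac4N\big(K^2(1+cT)+cT\|f\|^2_\infty\big).
\end{equation}

\emph{Step 2. Compactness.} Let $\bar E$ be the one-point compactification
of $E$, and let $\mathcal P(\bar E)$ be the compact space of probability
measures on it. Its topology is generated by countably many functions
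$f\in D(L)$. By (\ref{rate})--(\ref{small}), the sequence $(u^N)$ is tight
in the Skorokhod space $D([0,T];\mathcal P(\bar E))$, and its limit points
are continuous. By (\ref{rate}), the sequence $(\beta^N)$ is tight in the
space of finite measures on $[0,T]\times\bar E$.

Take a subsequence along which $(u^N,\beta^N)$ converges in law to some
$(u,\bar\beta)$. By Skorokhod's representation theorem we may assume that
the convergence is almost sure. Then $u^N_t\to u_t$ uniformly in $t$. By
(\ref{rate}), the time marginal of $\bar\beta$ is at most $c\,dt$. Let
$\beta$ be the restriction of $\bar\beta$ to $(0,T)\times E$.

\emph{Step 3. The limit is a solution.} The functions $f$ and
$Lf+\kappa f$ belong to $C_0(E)$, and $\bar\beta$ charges no set
$\{t\}\times\bar E$. So we may pass to the limit in (\ref{mart}). Doing
this for a countable set of functions $f$ which is dense in the graph norm,
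we see that a.s. the restrictions of $u_t$ to $E$ satisfy (a).

Taking expectations in (\ref{mart}) shows that $(\EE u^N,\EE\beta^N)$ also
satisfies (a). By Lemma \ref{mildlem},
$\EE u^N_t\le e^{ct}(\EE u^N_0)P_t$. Let $\chi\in C_c(E)$ with
$0\le\chi\le1$. Since $P_t(1-\chi)\in C_b(E)$, we get
\[
\EE\,u_t(\bar E\setminus E)\le\lim_N\EE\langle u^N_t,1-\chi\rangle
\le e^{ct}\langle u_0,P_t(1-\chi)\rangle.
\]
The right-hand side tends to zero as $\chi\uparrow1$. Thus a.s. $u_t(E)=1$
for all rational $t<T$. By (\ref{mild}), $t\mapsto u_t(E)$ is
right-continuous, so (b) holds with $m=1$.

For $\chi$ as above, the function $\Psi(x,y)=\chi(x)\chi(y)(F(x)-F(y))^+$
extends continuously to $\bar E\times\bar E$. A removed particle is never
fitter than a surviving one, so
\[
\int\langle u^N_t,\Psi(x,\cdot)\rangle\,\beta^N(dt,dx)=0.
\]
The integrand converges uniformly on $[0,T]\times\bar E$ to the continuous
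function $\langle u_t,\Psi(x,\cdot)\rangle$. Hence the same equality holds
for $(u,\beta)$. Letting $\chi\uparrow1$ gives (c).

\emph{Step 4. Conclusion.} By Theorem \ref{uniq}, the limit $(u,\beta)$ is
deterministic and does not depend on the subsequence, and the solutions
obtained for different $T$ agree. So the whole sequence converges in
probability. A vaguely convergent sequence of probability measures on $E$
whose limit is a probability measure converges weakly. Hence $t\mapsto u_t$
is weakly continuous. Applying the same fact along sequences $t_N\to t$, we
obtain the uniform convergence for all $f\in C_b(E)$.
\end{proof}

The mechanism behind Theorem \ref{uniq} is also present for finite $N$,
where it controls the fluctuations. We label the initial particles by
$1,\dots,N$, and we give the label $vj$ to the child produced at the $j$-th
ring of the clock of $v$.

\begin{proposition}
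Suppose that the initial positions are independent, and that ties are
broken according to a fixed ordering of the labels. Then for every bounded
Borel $f$,
\[
{\rm Var}\,\langle u^N_t,f\rangle\le\frac{4(1+ct)e^{4ct}\|f\|^2_\infty}{N}.
\]
Condition {\rm(G)} is not needed here.
\end{proposition}
\begin{proof}
Construct the system from independent variables $\omega_v$, one for each
label. Given the birthplace of $v$, the variable $\omega_v$ determines its
path, its clock and the outcomes of its rings. For an initial particle it
also determines the starting point.

Replace one variable $\omega_v$ by an independent copy. The two resulting
systems agree until $v$ is born. From then on we regard $v$ and its
descendants as different individuals in the two systems. We call any other
label \emph{common} while it is alive in both. A common individual has the
same position and the same clock in both systems. Let $N-k_s$ be the number
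of common individuals at time $s$. At the birth of $v$ we have $k\le1$.

When a common individual gives birth, one common child is added. If both
systems then remove a common individual, they remove the same one. So at
most one common individual is lost, and $k$ does not increase. All other
births occur at total rate at most $2ck$, and each of them increases $k$ by
at most one. Thus, after the birth of $v$, the process $k$ is dominated by
a Yule process of rate $2c$ started from one. Consequently,
\[
\EE k_t^2\le2e^{4ct}\,\PP(v\mbox{ is born by time }t).
\]
The two values of $\langle u^N_t,f\rangle$ differ by at most
$2\|f\|_\infty k_t/N$. The probabilities on the right sum over $v$ to at
most $N(1+ct)$. By the Efron--Stein inequality, the variance is at most
half the sum over $v$ of the mean squared differences, and the result
follows.
\end{proof}

\section{Classical solutions for Brownian particles}

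In this section $E=\R^d$, $L=\frac12\Delta$, $\kappa(x,\cdot)=\delta_x$ and
$c=1$. We assume that $F$ is Lipschitz and satisfies (H3), so that (G)
holds by Proposition \ref{graze}. Let $(u,\beta)$ be the solution given by
Theorem \ref{hdl}. To shorten the notation we write $\ell=\hat\ell$ and
\[
D=\{(t,x):t>0,\ F(x)>\ell(t)\}.
\]
By Theorem \ref{hit}, the time $\sigma=\inf\{t>0:F(X_t)\le\ell(t)\}$
satisfies
\begin{equation}\label{exp}
\PP_{u_0}(\sigma>t)=e^{-t},\qquad
u_t=\PP_{u_0}(X_t\in\cdot\mid\sigma>t).
\end{equation}
For $d=1$ and $F(x)=x$, the continuity of the barrier in (\ref{exp}) is
known from \cite{CCCS,BBP}.

\begin{theorem}\label{reg}
\begin{enumerate}[{\rm(i)}]
\item The function $\ell$ is finite and continuous on $(0,\infty)$.
\item For $t>0$ the measure $u_t$ has a density $u(t,\cdot)$. The function
$u$ vanishes outside $D$, and in $D$ it is a smooth solution of
$\partial u/\partial t=\frac12\Delta u+u$.
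\item Let $t>0$ and $F(x)=\ell(t)$. Suppose that for some $p\ne0$,
\begin{equation}\label{steep}
F(x+y)\le F(x)+p\cdot y+o(|y|)\quad\mbox{as }y\to0.
\end{equation}
Then $u$ is continuous at $(t,x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the Lipschitz constant of $F$ is at most one.

\emph{Step 1. The level cannot fall quickly.} Since $u_t$ is weakly
continuous, the sets $\{\ell<a\}=\{t:u_t(F<a)>0\}$ are open. So $\ell$ is
upper semicontinuous. Clearly $\ell<\infty$. Also $\ell>-\infty$ a.e.,
because $\ell(\sigma)\ge F(X_\sigma)$ and $\sigma$ is exponential.

Fix $T$. Let $0<s<t\le T$, and put $h=t-s$. If $h$ is smaller than a
constant depending only on $T$ and $d$, then
\[
\PP_{u_0}\Big(\sup_{r\in[s,t]}|X_r-X_s|>h^{1/4}\Big)<\frac h2e^{-T}
\le\PP_{u_0}(s+h/2<\sigma<t).
\]
Hence, with positive probability, $\sigma\in(s+h/2,t)$ and
\[
\ell(\sigma)\ge F(X_\sigma)\ge F(X_s)-h^{1/4}\ge\ell(s)-h^{1/4}.
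\]
So there is $s_1\in(s+h/2,t)$ with $\ell(s_1)\ge\ell(s)-h^{1/4}$. Repeating
the argument, we obtain $s_k\uparrow t$ with $t-s_k\le2^{-k}h$ and
$\ell(s_{k+1})\ge\ell(s_k)-(2^{-k}h)^{1/4}$. Upper semicontinuity now gives
\[
\ell(t)\ge\ell(s)-7(t-s)^{1/4}.
\]
It follows that on $(0,\infty)$ the function $\ell$ is finite and
right-continuous, and has finite left limits with $\ell(t-)\le\ell(t)$.

\emph{Step 2. The level cannot jump up.} Suppose that
$\ell(t-)<a<\ell(t)$. Choose $s<t$ such that $\ell<a$ on $[s,t)$ and
$u_s(F>a)>0$. Let $V$ be a component of $\{F>a\}$ with $u_s(V)>0$. Since
$\ell(s)<a$, we have $V\ne\R^d$. As $F=a$ on $\partial V$, the open set
$V\cap\{F<\ell(t)\}$ is nonempty. With positive probability a path which is
alive at time $s$ stays in $V$ during $[s,t]$ and ends in this set. For
such a path $\sigma=t$, which contradicts (\ref{exp}). This proves (i), and
shows that $D$ is open.

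\emph{Step 3. The density.} Let $p_t$ be the heat kernel in $\R^d$, and let
$\PP^t_{y,x}$ be the law of the Brownian bridge from $y$ to $x$ in time
$t$. The measure $e^{-t}u_t$ has the density
\[
v(t,x)=\int p_t(x-y)\,\PP^t_{y,x}\big((r,X_r)\in D\mbox{ for }0<r\le t\big)\,
u_0(dy)\le(2\pi t)^{-d/2},
\]
which vanishes outside $D$. Let $B$ be a Brownian motion starting from $x$
under $\PP_x$. By the Markov property and time reversal of bridges,
\begin{equation}\label{back}
v(t,x)=\EE_x\big[v(t-h,B_h);\ (t-r,B_r)\in D\mbox{ for }0\le r\le h\big],
\qquad0<h<t.
\end{equation}
By the strong Markov property of $B$, the function $v$ has the parabolic
mean value property in $D$. It is therefore a smooth solution of the heat
equation there. This proves (ii) with $u=e^tv$.

\emph{Step 4. The level cannot rise quickly.} We claim that for every $t>0$,
\begin{equation}\label{sqrt}
\liminf_{h\downarrow0}\frac{\ell(t)-\ell(t-h)}{\sqrt h}<\infty.
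\end{equation}
Suppose that the quotient tends to infinity. We will show that too much
mass is then removed just before time $t$.

Choose $x_0$ with $v(t,x_0)>0$, and let $V$ be the component of
$\{F>\ell(t)\}$ which contains $x_0$. The open set $\{F<\ell(t)\}$ is
nonempty, because $\ell(t-h)<\ell(t)$ for small $h$. Hence $\partial V$ is
not polar. No point of $\partial V$ is a local maximum of $F$, so by (H3)
some $x^*\in\partial V$ is transversal.

Take a unit vector $e$ in the corresponding cone, and a small thin cylinder
centred at $x^*$ with axis $e$, such that $F>\ell(t)$ on its top and
$F<\ell(t)$ on its bottom. By (\ref{cone}), each segment of the cylinder
parallel to $e$ crosses the level $\ell(t)$ exactly once. The crossing
points form a compact set $\Gamma$. The part of the cylinder above $\Gamma$
is connected and meets $V$, so $\Gamma\subset\partial V$. For small $h$ the
set
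\[
A_h=\{z-\theta e:z\in\Gamma,\ 0\le\theta\le\sqrt h\}
\]
is contained in $\{F\le\ell(t)\}$ and has measure $c_1\sqrt h$, where
$c_1>0$.

Choose $K$ so large that
\[
q:=\PP_0\Big(\sup_{r\le3}|B_r|\le K/2\Big)>1/2.
\]
Next choose $h_0\in(0,t)$ such that $v(t-h_0,x_0)>0$ and
$\ell(t-r)<\ell(t)-(K+1)\sqrt r$ for $0<r\le h_0$. Let $\Gamma'$ be the
closed $(K+1)\sqrt{h_0}$-neighbourhood of $\Gamma$. The set $V\cup\Gamma'$
is connected and lies in $\{F>\ell(t-h_0)\}$. By the strong maximum
principle, $v(t-h_0,\cdot)\ge c_2>0$ on $\Gamma'$.

Let $h=4^{-n}h_0$ and $y\in A_h$. Consider the event that
$|B_h-y|\le\frac K2\sqrt h$ and
\[
\sup_{r\le r'\le4r}|B_{r'}-B_r|\le\tfrac K2\sqrt r
\quad\mbox{for }r=h,4h,\dots,4^{n-1}h.
\]
Its $\PP_y$-probability is at least $q^{n+1}$. On this event, induction
gives $|B_r-y|\le\frac K2\sqrt r$ for $r=4^kh$, $k\le n$, and
$|B_r-y|\le K\sqrt r$ for all $r\in[h,h_0]$. Therefore $B_{h_0}\in\Gamma'$
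and
\[
F(B_r)\ge\ell(t)-(K+1)\sqrt r>\ell(t-r),\qquad r\in[h,h_0].
\]
A path which is alive at time $t-h$ and lies in $A_h$ at time $t$ has
$\sigma\in[t-h,t]$. Reversing time on $[t-h_0,t]$, we obtain for large $n$
\begin{align*}
4^{-n}h_0&\ge\PP_{u_0}(t-h\le\sigma\le t)\\
&\ge\int_{A_h}\EE_y\big[v(t-h_0,B_{h_0});\
(t-r,B_r)\in D\mbox{ for }h\le r\le h_0\big]\,dy\\
&\ge c_1c_2\sqrt{h_0}\,2^{-n}q^{n+1}.
\end{align*}
This is impossible since $q>1/2$, and (\ref{sqrt}) follows.

\emph{Step 5. Continuity at the boundary.} By (\ref{sqrt}) there are $K'>0$
and a sequence $t>h_1>h_2>\dots$ tending to zero such that
$\ell(t-h_k)\ge\ell(t)-K'\sqrt{h_k}$. By (\ref{steep}),
\[
\liminf_{k\to\infty}\PP_x\big(F(B_{h_k})\le\ell(t-h_k)\big)
\ge\PP_0(p\cdot B_1<-K')>0.
\]
By Blumenthal's zero-one law, $\PP_x$-a.s. we have
$F(B_{h_k})\le\ell(t-h_k)$ for infinitely many $k$. On the other hand, for
$t'>t-h_n$ formula (\ref{back}) gives
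\[
v(t',x')\le(2\pi(t-h_1))^{-d/2}\,
\PP_{x'}\big(F(B_{t'-t+h_k})>\ell(t-h_k)\mbox{ for }k=1,\dots,n\big).
\]
The right-hand side is the heat kernel $p_{t'-t+h_n}$ applied to a fixed
bounded function, so it is continuous in $(t',x')$. Its value at $(t,x)$
tends to zero as $n\to\infty$. Thus $v(t',x')\to0=v(t,x)$ as
$(t',x')\to(t,x)$, which proves (iii).
\end{proof}

By (\ref{exp}) and the continuity of $\ell$ and of the paths, $\beta$ is
carried by $\{(t,x):F(x)=\ell(t)\}$, and its time marginal is $dt$.

By a classical solution of (\ref{fbp}) we mean a pair consisting of a
continuous level on $(0,\infty)$ and a nonnegative continuous function on
$(0,\infty)\times\R^d$, of class $C^{1,2}$ where $F$ exceeds the level,
which together satisfy (\ref{fbp}).

\begin{corollary}
Suppose, in addition, that {\rm(\ref{steep})} holds with some $p\ne0$ at
every $x$ such that $F(x)<\sup F$. Then for every probability measure $u_0$
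the pair $(u,\ell)$ is the unique classical solution of {\rm(\ref{fbp})}.
\end{corollary}
\begin{proof}
The measure $u_t$ is carried by $\{F>\ell(t)\}$, so $\ell(t)<\sup F$. By
Theorem \ref{reg}, $(u,\ell)$ is a classical solution.

Let $(u',\ell')$ be another one. The function $e^{-t}u'$ is continuous,
nonnegative, and solves the heat equation where it is positive. It is
therefore subcaloric. So
$\beta'=\frac12\Delta u'+u'-\partial u'/\partial t$ is a positive Radon
measure on $(0,\infty)\times\R^d$, and it is carried by
$\{F(x)\le\ell'(t)\}$. This gives (c), and also (\ref{weak}) for
$f\in C^\infty_c$. Taking cutoff functions $f\uparrow1$ with
$\|\Delta f\|_\infty\to0$, we get $\beta'((0,t]\times\R^d)=t$. Since
$C_c^\infty$ is a core for $L$, the pair $(u',\beta')$ solves SP$(u_0,1)$.

By Theorem \ref{uniq}, $(u',\beta')=(u,\beta)$. The definition of the
precise version gives $\ell'\le\ell$. Since $\beta$ is carried both by
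$\{F(x)=\ell(t)\}$ and by $\{F(x)\le\ell'(t)\}$, we have $\ell\le\ell'$
a.e. By continuity, $\ell'=\ell$.
\end{proof}

\begin{corollary}
Let $\ell^N(t)$ be the lowest fitness in the $N$-particle system at time
$t$. If $u_0^N\to u_0$ weakly in probability, then for every $T>0$,
\[
\EE\int_0^T\big(|\ell^N(t)-\ell(t)|\wedge1\big)\,dt\to0.
\]
\end{corollary}
\begin{proof}
For $\varepsilon>0$ the set
$W=\{(t,x):0<t<T,\ |F(x)-\ell(t)|<\varepsilon\}$ is open, and $\beta(W)=T$.
Removals occur at rate $N$, and a particle removed at time $t$ has fitness
$\ell^N(t-)$. Hence
\[
\int_0^T\PP\big(|\ell^N(t)-\ell(t)|<\varepsilon\big)\,dt=\EE\beta^N(W).
\]
By Theorem \ref{hdl} and Fatou's lemma, the lower limit of the right-hand
side is at least $T$.
\end{proof}

\end{document}
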